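\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remarks}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Cl}{\mathcal{C}l}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbc}{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cok}{coker}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rad}{rad}
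\DeclareMathOperator{\Tr}{Tr}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\sEnd}{\underline{\End}}
\newcommand{\ses}[3]{0 \rightarrow #1 \rightarrow #2 \rightarrow #3 \rightarrow 0}

\begin{document}

\title{A Krull-Schmidt Theorem for Cohen-Macaulay Rings of Arbitrary Dimension and Representation Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a Cohen-Macaulay local ring of dimension $d\geq 1$. Our standing assumption is that $R$ has a canonical module, as it does whenever it is the local ring of a variety. The isomorphism classes of maximal Cohen-Macaulay (MCM) $R$-modules, with $0$ included, form a monoid $\C(R)$ under direct sum. The Krull-Schmidt property for MCM modules says that $\C(R)$ is free. The monoid $\C(S)$ of the Henselization $S$ of $R$ is always free, so Krull-Schmidt holds over $R$ if every MCM $S$-module is extended from $R$. For equicharacteristic one-dimensional rings of finite Cohen-Macaulay type, with mild conditions on $k$, Baeth \cite{B} showed that the converse fails only in type $(A_{2n+1})$, and he computed the divisor class group of $\C(R)$. That work was continued for curves in \cite{BL,BS} and for curves and normal surfaces in \cite{BG}. All of it depends on knowing enough of the indecomposable modules, with their ranks or determinants. Such information is rarely available in higher dimension.

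We solve both problems, with no restriction on dimension, representation type or residue field, for all rings with an isolated singularity, all Gorenstein rings and all one-dimensional rings. We prove that $\C(R)\to\C(S)$ is a divisor theory unless $R$ is a hypersurface of bounded Cohen-Macaulay type over which at most two indecomposables fail to descend (Theorem \ref{main}). Outside this case, Krull-Schmidt holds \emph{only} when every MCM $S$-module is extended. For an isolated singularity the class group of $\C(R)$ is then the negative $K$-group $K_{-1}(R)$. If $R$ is also equicharacteristic, with $k$ algebraically closed of characteristic not $2$, $3$ or $5$, the answer is explicit (Theorem \ref{isolated}). Krull-Schmidt holds exactly when $K_{-1}(R)=0$, or $d$ is even and $\hat R$ has type $(A_1)$, or $d$ is odd, $\hat R$ has type $(A_{2n+1})$ and $K_{-1}(R)\cong\bbz$.

We also find the system of sets of lengths for every even-dimensional isolated hypersurface singularity, and we show that Krull-Schmidt fails at any Cohen-Macaulay point of a variety where the singular locus has dimension at least two. For varieties this leaves only non-Gorenstein points of dimension at least two with a one-dimensional singular locus. We do not classify these, and the last section shows that the main theorem is false for them.

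The proof uses no list of modules. If $\C(R)\to \C(S)$ is not a divisor theory, then some indecomposable $S$-module is a direct summand of every module in its class. We use Auslander-Reiten sequences, and finite-length approximations to them, to show that a single such module forces the ring to be a hypersurface and determines all of its MCM modules.

\section{Extended Modules and the Class Group}

All modules are finitely generated. Let $\n$ be the maximal ideal of $S$, let $\omega$ be its canonical module, and put $U=\Spec(S)-\{\n\}$. We write $\Omega M$ for the first syzygy in a minimal resolution, $M^\dagger$ for $\Hom_S(M,\omega)$, $\mu(M)$ for the number of generators, and $e(M)$ for the multiplicity. The notation $M\mid N$ means that $N\cong M\oplus M'$ for some $M'$. The MCM $S$-modules that are locally free on $U$ form a submonoid $\C_0$ of $\C(S)$. An element of an $S$-module is \emph{$\n$-torsion} if a power of $\n$ kills it. Thus an extension class is $\n$-torsion exactly when the extension splits at every point of $U$. A local ring is a \emph{hypersurface} if its completion is a regular ring modulo one element.

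We recall three facts from \cite[Ch. 1 and 7]{LW}. First, indecomposable $S$-modules have local endomorphism rings, and so they stay indecomposable over $\hat S=\hat R$. Second, cancellation holds over local rings, and $(S\otimes_RM)\mid (S\otimes_RN)$ implies $M\mid N$. Hence $\C(R)$ is a full submonoid of the free monoid $\C(S)$, and its members are called \emph{extended}. Third, by Miyata's theorem, a sequence $\ses{A}{B}{C}$ with $B\cong A\oplus C$ splits. Comparing multiplicities, we get:
\begin{equation}\label{miyata}
\text{an exact sequence $\ses ABC$ of MCM modules splits if $(A\oplus C)\mid B$.}
\end{equation}

Writing $\Q$ for the group of formal differences, put
$$G=\Q(\C(S))/\Q(\C(R)),$$
and let $\cl(M)\in G$ be the \emph{class} of an MCM $S$-module $M$. By fullness, $M$ is extended if and only if $\cl(M)=0$. An additive operation on $\C(S)$ that preserves extended modules, such as $\Omega$ or $\dagger$, induces an endomorphism of $G$.

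\begin{lem}\label{additive}
\begin{enumerate}
\item Every element of $G$ is the class of an MCM $S$-module.
\item If $\ses ABC$ is an exact sequence of MCM $S$-modules whose extension class is $\n$-torsion, then $\cl(B)=\cl(A)+\cl(C)$. In particular this holds when $C\in\C_0$, and $\cl(\Omega C)=-\cl(C)$ for such $C$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $M$ be MCM. By \cite[Sec. 3]{FSW}, $M\mid S\otimes_RN$ for some $R$-module $N$. Let $X\to N$ be an MCM approximation, that is, a surjection from an MCM module whose kernel has finite injective dimension \cite{AB}. The split injection $M\to S\otimes_R N$ lifts to $S\otimes_R X$. Hence $M\mid S\otimes_RX$, and $-\cl(M)$ is the class of the complement.

2. Choose MCM modules $A',C'$ with $A\oplus A'\cong S\otimes_RA_0$ and $C\oplus C'\cong S\otimes_RC_0$. The given sequence yields an $\n$-torsion element of $S\otimes_R\Ext^1_R(C_0,A_0)$ with middle term $A'\oplus B\oplus C'$. Finite-length $R$-modules are unchanged by $S\otimes_R-$, so this element lies in $\Ext^1_R(C_0,A_0)$. Therefore $A'\oplus B\oplus C'$ is extended.
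\end{proof}

The next result identifies $G$ and is essentially known. It contains the rank criterion of Levy and Odenthal \cite{LO} for curves. For its relation to Thomason's classification of dense subcategories \cite{T} and to singularity categories, see \cite{O,PS,KPS,M,P}. The issue in this paper is whether $G$ is the class group of the abstract monoid $\C(R)$.

\begin{prop}\label{K}
If $R$ has an isolated singularity, then
$$G\cong\cok\big(G_0(R)\to G_0(S)\big)\cong K_{-1}(R).$$
\end{prop}

\begin{proof}
The ring $S$ also has an isolated singularity, so $\C_0=\C(S)$. The group $G_0(S)$ is generated by the MCM modules subject to the exact sequences among them \cite[13.2]{Y}, and likewise for $R$. Lemma \ref{additive} now gives the first isomorphism.

Let $U_R$ be the punctured spectrum of $R$. It is regular, so $K_{-1}(U_R)=0$ and $K_0(U_R)=G_0(R)/\bbz[k]$, and the same holds for $U$. The localization sequence of \cite[Sec. 7]{TT} gives
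$$K_0(U_R)\to K_{-1}(R\text{ on }\m)\to K_{-1}(R)\to 0.$$
By excision \cite[7.1]{TT} the middle term equals $K_{-1}(S\text{ on }\n)$. This is $K_0(U)/\bbz[S]$, because $K_{-1}$ of a Henselian local ring vanishes \cite[Thm. 3.7]{D}. Since $S$ and $k$ come from $R$, the second isomorphism follows.
\end{proof}

If $\hat R$ has an isolated singularity, every MCM $\hat R$-module is a summand of the completion of an MCM $R$-module \cite[Cor. 3.6]{Ta}. In that case $\C(S)=\C(\hat R)$, and one may read $\hat R$ for $S$ throughout.

The inclusion $\C(R)\to\C(S)$ is a \emph{divisor theory} if every element of $\C(S)$ is the greatest lower bound of finitely many elements of $\C(R)$. When this holds, $G$ is the divisor class group $\Cl(\C(R))$, and $\C(R)$ is free if and only if $G=0$ \cite[Ch. 2]{GH}.

Call an indecomposable MCM $S$-module $P$ \emph{unavoidable} if $P\mid N$ for every MCM module $N$ with $\cl(N)=\cl(P)$. Taking $N=0$ shows that such a module is not extended. If $P$ is unavoidable, so is $P^\dagger$.

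\begin{lem}\label{divisor}
The inclusion $\C(R)\to\C(S)$ is a divisor theory if and only if no indecomposable is unavoidable.
\end{lem}

\begin{proof}
Let $P$ be indecomposable, and choose $N$ with $\cl(N)=-\cl(P)$. If $P$ is unavoidable, then every extended module having $N$ as a summand has $N\oplus P$ as a summand. So $N$ is not a greatest lower bound of extended modules.

Suppose instead that nothing is unavoidable. For each indecomposable $Q\mid N$, form $N_Q$ by replacing every copy of $Q$ in $N$ with a module of class $\cl(Q)$ that does not contain $Q$. Then $P$ is the greatest lower bound of the extended modules $P\oplus N$ and $P\oplus N_Q$. A sum of greatest lower bounds is again one, which finishes the proof.
\end{proof}

\section{Unavoidable Modules Free on the Punctured Spectrum}

We first recall what we need about Auslander-Reiten (AR) sequences; see \cite[Ch. 2, 3]{Y} and \cite[Ch. 13]{LW}. For an MCM module $M$, let $\theta M$ be $\Omega^d\Tr M$ with its free summands deleted. This operation is additive and preserves extended modules. Each non-free indecomposable $Y\in\C_0$ is the end of an AR sequence
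$$\ses{\tau Y}{B}{Y},\qquad \tau Y=(\theta Y)^\dagger,$$
and $\theta Y$ is an indecomposable in $\C_0$. An indecomposable $Z$ is a summand of $B$ if and only if there is an irreducible map $Z\to Y$, if and only if there is an irreducible map $\tau Y\to Z$. The $\dagger$-dual of this sequence is the AR sequence ending in $\theta Y$, whence $\theta\theta Y\cong Y$.

When $S$ is Gorenstein we work in the stable category $\T$ of MCM modules, and we identify its objects with the modules having no free summand. It is triangulated, with shift $\Sigma=\Omega^{-1}$. The shift induces an automorphism of $G$, so it preserves unavoidable modules. For $Y\in\C_0$ we have $\tau Y=\Sigma^{d-2}Y$, and $\sHom(Y,X)$ is Matlis dual to $\sHom(X,\Sigma^{d-1}Y)$ (AR duality). For $X$ MCM and $N$ arbitrary, $\sHom(\Omega^dX,\Omega^dN)\cong\sHom(X,N)$. Finally, over any local ring with residue field $\kappa$,
\begin{equation}\label{nonzero}
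\sHom(X,\kappa)\neq 0\quad\text{whenever $X$ is not free,}
\end{equation}
since a surjection onto $\kappa$ from a module with no free summand cannot factor through a free module.

\begin{lem}\label{test}
Let $(T,\mathfrak t,k)$ be a Gorenstein local ring of dimension $d\geq0$. Let $A$ be a non-free summand of a direct sum of modules $\Omega^ik$ with $i\geq d$. If $Y$ is MCM and $\Ext^{j}_T(A,Y)=0$ for all $j>0$, then $Y$ is free.
\end{lem}

\begin{proof}
If $d=0$, the modules $\Omega^ik$ are indecomposable, so one of them is a summand of $A$. Then $Y$ has finite injective dimension and is free. If $d>0$, choose a non-zero-divisor $x\in\mathfrak t-\mathfrak t^2$ and put $\bar T=T/xT$. Nagata's splitting $\mathfrak t/x\mathfrak t\cong k\oplus\mathfrak t/xT$ gives
$$\Omega^i_Tk/x\Omega^i_Tk\cong\Omega^{i-1}_{\bar T}k\oplus\Omega^i_{\bar T}k\qquad(i\geq1).$$
The hypotheses therefore pass to $A/xA$ and $Y/xY$ over $\bar T$, and we use induction.
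\end{proof}

Call an indecomposable $Y\in\C_0$ \emph{weakly unavoidable} if $Y\mid N$ for every $N\in\C_0$ with $\cl(N)=\cl(Y)$.

\begin{lem}\label{weak}
If $Y$ is weakly unavoidable, then $\Omega Y$ is indecomposable, and $Y$ is not a summand of the middle term $B$ of its AR sequence.
\end{lem}

\begin{proof}
Consider an extension $\ses SNY$. Then $N\in\C_0$ has class $\cl(Y)$, so $N\cong Y\oplus E$. Here $\mu(E)\leq1$ and $e(E)=e(S)$. Hence $E\cong S$, and the extension splits by (\ref{miyata}). Thus $\Ext^1_S(Y,S)=0$, and every map from $\Omega Y$ to a free module extends to the free cover of $Y$. It follows that $\Omega Y$ has no free summand and that $\sEnd(\Omega Y)$ is a quotient of the local ring $\End(Y)$. So $\Omega Y$ is indecomposable.

Suppose $Y\mid B$. Then there is an irreducible map $\tau Y\to Y$, so $\tau Y\mid B$. If $\tau Y\not\cong Y$, this contradicts (\ref{miyata}). If $\tau Y\cong Y$, write $B=Y\oplus B'$. Then $B'\in\C_0$ has class $\cl(Y)$, so $Y\mid B'$, and (\ref{miyata}) is again contradicted.
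\end{proof}

\begin{prop}\label{gorenstein}
Suppose $P\in\C_0$ is unavoidable. Then $S$ is Gorenstein, and $\tau P\cong\Sigma P\cong\Omega P$.
\end{prop}

\begin{proof}
First, $\theta P$ is weakly unavoidable. Indeed, if $N\in\C_0$ has class $\cl(\theta P)$, then $\theta N$ has class $\cl(P)$. Hence $P\mid\theta N$, and $\theta P\mid\theta\theta N\mid N$.

Let $\ses{(\theta P)^\dagger}{B}{P}$ be the AR sequence. By Lemma \ref{additive}, $B\oplus(\Omega\theta P)^\dagger$ has class $\cl(P)$, and so it contains $P$. By Lemma \ref{weak}, $P\nmid B$ and $\Omega\theta P$ is indecomposable. Therefore
$$P^\dagger\cong\Omega\theta P.$$
In particular the unavoidable module $P^\dagger$ lies in $\C_0$. The dual AR sequence $\ses{P^\dagger}{B^\dagger}{\theta P}$ then lies in $\C_0$, and $B^\dagger\oplus\Omega(P^\dagger)$ has class $\cl(\theta P)$. Using Lemma \ref{weak} in the same way, we get
$$\theta P\cong\Omega(P^\dagger).$$
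Thus $\Omega^2(P^\dagger)\cong P^\dagger$. Exchanging the roles of $P$ and $P^\dagger$ gives $\Omega^2P\cong P$.

Both $\mu(P)e(S)$ and $\mu(\Omega P)e(S)$ equal $e(P)+e(\Omega P)$. So, with $b=\mu(P)$, there is an exact sequence $0\to P\to S^b\to S^b\to \Omega^2P\to0$ whose middle matrix has entries in $\n$. Its dual gives an exact sequence $\omega^b\to\omega^b\to P^\dagger\to0$ with the transposed matrix. Hence $\mu(P^\dagger)=\mu(P)\mu(\omega)$. By symmetry $\mu(P)=\mu(P^\dagger)\mu(\omega)$, and so $\mu(\omega)=1$. Finally $\tau P=(\Omega(P^\dagger))^\dagger\cong\Sigma P\cong\Omega P$.
\end{proof}

We now determine all of the MCM modules. The counting argument is in the spirit of the subadditive functions of Happel, Preiser and Ringel \cite{HPR}. For an indecomposable $Y\in\C_0$ in $\T$, let $B_Y$ be the middle term of its AR sequence with free summands deleted. Note that $Z\mid B_Y$ implies $\tau Y\mid B_Z$.

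\begin{prop}\label{finite}
Suppose $P\in\C_0$ is unavoidable. Then $S$ and $\hat S$ have finite Cohen-Macaulay type, and $\C_0=\C(S)=\C(\hat S)$. Every indecomposable other than $P$ and $\Omega P$ is extended and has class zero in $K_0(\T)$. Moreover, if $B_P\neq0$, then $B_P$ is indecomposable and $P\oplus\Sigma P$ is a summand of the middle term of the AR sequence ending in $B_P$.
\end{prop}

\begin{proof}
Put $W=P\oplus\Sigma P$, so that $\tau W\cong\Sigma W\cong W$. Let $h(Y)$ be the length of $\sHom(W,Y)$; then $h(\tau Y)=h(Y)$. Apply $\sHom(W,-)$ to the AR triangle $\tau Y\to B_Y\to Y\to\Sigma\tau Y$. The connecting maps vanish exactly when $Y\nmid W$. Hence $h(B_Y)\leq 2h(Y)$, with equality if and only if $Y\nmid W$. Write
$$h(B_P)=2h(P)-\delta=h(W)-\delta,\qquad\delta>0.$$

Put $Y_0=W$ and $Y_1=B_P$. Both have class zero, in $G$ and in $K_0(\T)$. Let $Z$ be an indecomposable summand of $Y_1$. By Lemma \ref{weak}, $Z\not\cong P$. Also $Z\not\cong\tau P$, since an irreducible map $\tau P\to P$ would give $P\mid B_P$. Write $B_Z=\tau P\oplus C$. Then $Z\oplus\tau Z\oplus\Sigma C$ has the same class as the unavoidable module $\tau P=\Sigma P$. Hence $P\mid C$, so $W\mid B_Z$ and $h(Z)\geq h(P)$. As $h(Y_1)<2h(P)$, we conclude that $Y_1$ is zero or indecomposable. In the latter case $B_{Y_1}=\tau Y_0\oplus Y_2$ for some $Y_2$.

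Suppose inductively that $Y_j$ is indecomposable, that $Y_{j-1}$ and $Y_j$ have class zero, that $h(Y_j)=h(Y_{j-1})-\delta$, and that
$$B_{Y_j}=\tau Y_{j-1}\oplus Y_{j+1}.$$
Then $Y_{j+1}$ has class zero. Since $Y_j$ is extended, $Y_j\nmid W$, and so
$$h(Y_{j+1})=2h(Y_j)-h(Y_{j-1})=h(Y_j)-\delta.$$
Each indecomposable $Z\mid Y_{j+1}$ satisfies $\tau Y_j\mid B_Z$, and hence $2h(Z)\geq h(Y_j)>h(Y_{j+1})$. Thus $Y_{j+1}$ is zero or indecomposable, and in the latter case $B_{Y_{j+1}}=\tau Y_j\oplus Y_{j+2}$ for some $Y_{j+2}$. Since $h\geq0$, we eventually reach $Y_{r+1}=0$.

The functors $\tau^2$ and $\tau^{-1}\Sigma$ preserve AR triangles and fix $P$. By cancellation they fix each $Y_j$. So the finite set
$$\K=\{P,\ \tau P,\ Y_1,\ \tau Y_1,\ \dots,\ Y_r,\ \tau Y_r\}$$
is permuted by $\tau$ and $\Sigma$, and it contains the indecomposable summands of $B_Y$ for each $Y\in\K$. It remains to show that $\K$ contains every indecomposable of $\T$.

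Let $K$ be the direct sum of the members of $\K$, and let $Y\notin\K$ be indecomposable. A map from $X\in\K$ to $Y$ factors through the radical map $X\to B_{\tau^{-1}X}$. Hence $\sHom(K,Y)=\sHom(K,Y)\cdot\rad\sEnd(K)$, and $\sHom(K,Y)=0$ by Nakayama's lemma. Now $\sHom(\Omega^dP,\Omega^dk)\neq0$ by (\ref{nonzero}), so some summand $A$ of $\Omega^dk$ belongs to $\K$. All shifts of $A$ lie in $\K$, so $\Ext^j(A,Y)=0$ for $j>0$. By Lemma \ref{test}, $Y$ is zero in $\T$, a contradiction.

An AR sequence is given by a non-zero element of the socle of the finite-length $\End(Y)$-module $\Ext^1(Y,\tau Y)$. It therefore remains an AR sequence after completion, and the preceding paragraph applies equally to $\hat S$.
\end{proof}

\section{The Remaining Unavoidable Modules}

No AR sequence ends in a module outside $\C_0$. The following lemma provides a substitute.

\begin{lem}\label{approx}
Let $P$ be unavoidable and let $Y$ be an indecomposable MCM module. There is a non-unit $\phi\in\End(P)$ with the following properties.
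\begin{enumerate}
\item For each $\p\in U$, the image of $\phi$ in $\sEnd(P_\p)$ is invertible.
\item Every non-isomorphism $P\to Y$ has the form $f\phi+f'$, where $f\colon P\to Y$ and $f'$ factors through a module in $\C_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $M=P^\dagger$. Let $g\colon Z\to M$ be the sum of a free cover and of a finite set of generators for the $S$-module of non-isomorphisms $Y^\dagger\to M$. Since $\End(M)$ is local, the sequence $\ses KZM$ does not split. Let $\eta$ be its class.

We claim that $\eta$ has non-zero image in $\Ext^1(M,K/\n^cK)$ for some $c$. Choose a free presentation $F_1\to F_0\to M$ and view $\Ext^1(M,K)$ inside $D=\cok(\Hom(F_0,K)\to\Hom(F_1,K))$. If $\eta$ dies modulo $\n^cK$, then $\eta\in\n^cD$. The claim follows from Krull's intersection theorem.

The module $L=K/\n^cK$ has finite length, so it comes from $R$ and has an extended MCM approximation $X\to L$. The functors $\Ext^1(-,X)$ and $\Ext^1(-,L)$ agree on MCM modules. We obtain a non-split sequence $\ses XNM$ whose class is $\n$-torsion and whose pullback along $g$ splits. So $g$ lifts to $N$. By Lemma \ref{additive}, $\cl(N)=\cl(M)$, and hence $M\mid N$.

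For $\p\in U$ the MCM module $X_\p$ has finite injective dimension. It is thus a sum of copies of $\omega_\p$, and $X^\dagger\in\C_0$. Dualizing gives a non-split sequence
$$0\to P\xrightarrow{(\phi,\psi)}P\oplus E\to X^\dagger\to0$$
through whose first map every non-isomorphism $P\to Y$ factors. The sequence splits on $U$, so $E\in\C_0$ by cancellation. Both properties follow, and $\phi$ is a non-unit because the sequence does not split.
\end{proof}

\begin{cor}\label{unique}
Let $P$ be unavoidable and let $Y$ be MCM. If $\sHom(P,Y)_\q\neq0$ for some $\q\in U$, then $P\mid Y$.
\end{cor}

\begin{proof}
We may assume that $Y$ is indecomposable. Let $H$ be $\sHom(P,Y)$ modulo its $\n$-torsion, so $H\ne0$. Maps that factor through $\C_0$ vanish in $H$. If $Y\not\cong P$, Lemma \ref{approx} gives $H=H\phi$, contrary to Nakayama's lemma.
\end{proof}

\begin{cor}\label{curves}
If $d=1$, every unavoidable module lies in $\C_0$.
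\end{cor}

\begin{proof}
Suppose $P$ is unavoidable and not free at the minimal prime $\q$. Put $Y=S\otimes_R R/(\q\cap R)$. This is an extended cyclic MCM module, and $Y_\q$ is the residue field of $S_\q$. By (\ref{nonzero}) and Corollary \ref{unique}, $P\cong Y$. But $P$ is not extended.
\end{proof}

\begin{prop}\label{bounded}
Suppose $S$ is Gorenstein and $P\notin\C_0$ is unavoidable. Then $\hat S$ is a hypersurface of bounded Cohen-Macaulay type, and $\C(S)=\C(\hat S)$. Every indecomposable other than $P$ and $\Omega P$ is extended and lies in $\C_0$. If $P\not\cong\Omega P$, then $\sHom(P,\Omega P)=0$.
\end{prop}

\begin{proof}
Fix $\q\in U$ at which $P$ is not free. Each $\Sigma^iP$ is unavoidable and not free at $\q$. By (\ref{nonzero}), $\sHom(\Sigma^iP,\Omega^d(S/\q))_\q\neq0$. Corollary \ref{unique} shows that every $\Sigma^iP$ is a summand of the single module $\Omega^d(S/\q)$. Hence $\Sigma^nP\cong P$ for some least $n\geq1$.

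Next, $\Ext^1(P,\Sigma^iP)=\sHom(P,\Sigma^{i+1}P)$ has no $\n$-torsion. Indeed, let $\ses{\Sigma^iP}{N}{P}$ split on $U$. By Corollary \ref{unique}, $N\cong P\oplus N'$. By cancellation $N'_\q\cong(\Sigma^iP)_\q$, and so $\Sigma^iP\mid N'$. The sequence then splits by (\ref{miyata}). Applying Corollary \ref{unique} once more, we find that
\begin{equation}\label{orth}
\sHom(P,\Sigma^iP)=0\quad\text{unless $n$ divides $i$.}
\end{equation}

The local ring $V=\sEnd(P)$ has no $\n$-torsion. So Lemma \ref{approx}, with $Y=P$, gives $\rad V=V\phi$ for a non-zero-divisor $\phi$. The same lemma for $P^\dagger$ shows that $\rad V$ is also principal as a right ideal. Since the powers of $\rad V$ intersect in zero, every non-zero element of $V$ is a unit times a power of $\phi$, on either side. Thus $V$ is a (possibly non-commutative) discrete valuation ring, and every right $V$-module is a direct sum of copies of $V$ and of modules $V/\phi^jV$.

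Let $C_j$ be the cone of $\phi^j\colon P\to P$ in $\T$. It lies in $\C_0$. The triangle $\Omega C_j\to P\to P\to C_j$ has $\n$-torsion connecting map, so $\cl(\Omega C_j)=0$ by Lemma \ref{additive}. Hence all shifts of $C_j$ are extended. We claim that every object $Y$ of $\T$ is a direct sum of shifts of $P$ and of the $C_j$.

Put $W=P\oplus\dots\oplus\Sigma^{n-1}P$ and $H=\sHom(W,-)$. By (\ref{orth}), $\sEnd(W)\cong V^n$. So $H(Y)$ has a resolution
$$0\to H(W_1)\to H(W_0)\to H(Y)\to0$$
induced by maps $W_1\to W_0\to Y$ with zero composite, where $W_1\to W_0$ is a direct sum of shifts of maps $0\to P$ and $\phi^j\colon P\to P$. Its cone $Y'$ is a sum of shifts of $P$ and of the $C_j$. Since $\Sigma W\cong W$, the map $H(\Sigma W_1)\to H(\Sigma W_0)$ is also injective. Hence an induced map $Y'\to Y$ becomes an isomorphism under $H$. Completing it to a triangle $Y'\to Y\to Y''\to\Sigma Y'$, we get $H(\Sigma^iY'')=0$ for all $i$.

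Apply this first to $Y=\Omega^dk$, and write $A$ for $Y'$. Here $H(Y)$ is non-zero and of finite length, so $A$ is a non-zero sum of shifts of the $C_j$. We have $\sHom(A,\Sigma^iY'')=0$ for all $i$, and so $\sHom(Y'',\Sigma A)=0$ by AR duality. The triangle splits, and $A\mid\Omega^dk$. For arbitrary $Y$ we again have $\sHom(A,\Sigma^iY'')=0$ for all $i$. Now Lemma \ref{test} gives $Y''=0$, proving the claim.

The vanishing (\ref{orth}) and the description of $V$ persist after completion, so the claim holds over $\hat S$ as well. Up to free summands $C_j$ is an extension of $\Sigma P$ by $P$. The indecomposables therefore have bounded multiplicity. A Gorenstein ring of bounded Cohen-Macaulay type is a hypersurface by Herzog's argument (see \cite[Sec. 1]{LW05}). Finally $n\leq2$, since $\Omega^2$ fixes MCM modules without free summands over a hypersurface \cite{E}.
\end{proof}

\section{A Krull-Schmidt Theorem}

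We call $R$ \emph{exceptional} if $\hat R$ is a hypersurface of bounded Cohen-Macaulay type and there is an unavoidable module $P$ such that $P$ and $\Omega P$ are the only non-extended indecomposable MCM $S$-modules. We can now prove the main theorem.

\begin{thm}\label{main}
Let $R$ be a Cohen-Macaulay local ring of positive dimension with a canonical module, and let $S$ be its Henselization. Assume that $R$ has an isolated singularity, or is Gorenstein, or has dimension one.
\begin{enumerate}
\item If $R$ is not exceptional, then $\C(R)\to\C(S)$ is a divisor theory and $\Cl(\C(R))=G$. Krull-Schmidt holds for MCM $R$-modules if and only if every MCM $S$-module is extended.
\item If $R$ is exceptional, then $\C(R)\to\C(S)$ is not a divisor theory. Krull-Schmidt holds for MCM $R$-modules if and only if $P\cong\Omega P$, or $G$ is infinite, or $G$ is the direct sum of the subgroups generated by $\cl(P)$ and $\cl(\Omega P)$.
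\end{enumerate}
\end{thm}

\begin{proof}
Suppose there is an unavoidable module $P$. If $P\in\C_0$, then $R$ is exceptional by Propositions \ref{gorenstein} and \ref{finite} (a Gorenstein ring of finite type being a hypersurface). If $P\notin\C_0$, the singularity is not isolated, and $d\neq1$ by Corollary \ref{curves}. So $R$ is Gorenstein, and it is exceptional by Proposition \ref{bounded}. Lemma \ref{divisor} now gives part 1 and the first assertion of part 2.

Let $R$ be exceptional. Then $\C(R)$ is the direct sum of a free monoid and the monoid of extended modules $P^a\oplus(\Omega P)^b$. If $P\cong\Omega P$, the latter is a full submonoid of $\bbn$ and so is free. Otherwise it is $L\cap\bbn^2$, where $G=\bbz^2/L$. The lattice $L$ contains a vector with positive entries by Lemma \ref{additive}. It is stable under interchanging coordinates because $\Omega$ acts on $G$. If $G$ is infinite, then $L=\bbz(a,a)$ for some $a$, and $L\cap\bbn^2$ is free. If $G$ is finite, then $L\cap\bbn^2$ has irreducible elements $(a,0)$ and $(0,a)$. It is free exactly when it has no others, that is, when $L=a\bbz\oplus a\bbz$.
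\end{proof}

Over a good residue field the exceptional rings lie in four families. In Table \ref{list} we write $\hat R=k[[x,y,z_2,\dots,z_d]]/(g+z_2^2+\dots+z_d^2)$.

\begin{table}[ht]
\centering
\caption{Possible Completions of Exceptional Rings}\label{list}
\medskip
\begin{tabular}{|llll|}
\hline
type & $g$ & $d$ & singularity\\
\hline
$(A_1)$ & $x^2-y^2$ & even & isolated\\
$(A_{2n+1})$, $n\geq0$ & $x^2-y^{2n+2}$ & odd & isolated\\
$(A_\infty)$ & $x^2$ & any & not isolated\\
$(D_\infty)$ & $x^2y$ & even & not isolated\\
\hline
\end{tabular}
\end{table}

\begin{prop}\label{types}
Let $R$ be exceptional and equicharacteristic, with $k$ algebraically closed of characteristic not $2$, $3$ or $5$. Then $\hat R$ appears in Table \ref{list}. It is in one of the first two rows if and only if $P\in\C_0$.
\end{prop}

\begin{proof}
By Kn\"orrer periodicity \cite{Kn}, adding two squares in new variables does not change the stable category.

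Suppose $P\in\C_0$. Then $\hat R$ has finite type, so it is an ADE singularity \cite{BGS,GK}. Let $d$ be even. The stable AR quiver is then the double of a simply laced Dynkin diagram, with $\tau$ the identity \cite{AR}. So $\Sigma P\cong\tau P\cong P$, and no $B_Y$ has a repeated summand. The last assertion of Proposition \ref{finite} forces $B_P=0$. Hence $P$ is the only non-free indecomposable, and the type is $(A_1)$.

Let $d$ be odd. Then $\T$ is the stable category of an ADE curve with, say, $s$ branches, and taking ranks identifies $K_0(\T)$ with $\bbz^s/\bbz(1,\dots,1)$. The class of $P$ in $K_0(\T)$ is non-zero, since $K_0(\T)$ maps onto $G$. By Proposition \ref{finite}, the curve has either one or two indecomposables of non-constant rank. Baeth's table of ranks \cite[Thm. 4.2]{B} leaves only $(A_{2n+1})$.

Suppose $P\notin\C_0$. The hypersurfaces of bounded but infinite type are $(A_\infty)$ and $(D_\infty)$ \cite[Thm. 3.1]{LW05}. Over $k[[x,y]]/(x^2y)$, the cyclic modules defined by $x$ and $xy$ are not isomorphic. Both localize at $(x)$ to the residue field, so the stable $\Hom$ between them has infinite length. Proposition \ref{bounded} therefore excludes $(D_\infty)$ for odd $d$.
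\end{proof}

\begin{thm}\label{isolated}
Let $R$ be a Cohen-Macaulay local ring of dimension $d\geq 1$ with a canonical module and an isolated singularity.
\begin{enumerate}
\item If $R$ is not exceptional, then $\Cl(\C(R))\cong K_{-1}(R)$. If $R$ is exceptional, then $\hat R$ is a hypersurface of finite Cohen-Macaulay type and $\C(R)$ is free.
\item Suppose $R$ is equicharacteristic and $k$ is algebraically closed of characteristic not $2$, $3$ or $5$. Then Krull-Schmidt holds for MCM $R$-modules if and only if one of the following holds:
\begin{enumerate}
\item $K_{-1}(R)=0$;
\item $d$ is even and $\hat R$ has type $(A_1)$;
\item $d$ is odd, $\hat R$ has type $(A_{2n+1})$, and $K_{-1}(R)\cong\bbz$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
1. The first statement combines Theorem \ref{main} with Proposition \ref{K}. If $R$ is exceptional, then $P\in\C_0$, so Proposition \ref{finite} applies and $\cl(\Omega P)=-\cl(P)$. If $\cl(P)$ has finite order $r$, then $(\Omega P)^{r-1}$ has class $\cl(P)$, which forces $\Omega P\cong P$. So either $P\cong\Omega P$ or $G\cong\bbz$, and $\C(R)$ is free by Theorem \ref{main}.

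2. In types (b) and (c) we have $\C(S)=\C(\hat R)$. In type (b) there is one non-free indecomposable, so $\C(R)$ is free. In odd-dimensional type $(A_{2n+1})$ we have $K_0(\T)=\bbz$, with two indecomposables of classes $\pm1$ and all others of class $0$. If the quotient $G$ of this group is infinite, then $\C(R)$ is free. So each of (a), (b), (c) is sufficient.

Conversely, if $\C(R)$ is free and $K_{-1}(R)\neq0$, then $R$ is exceptional and Proposition \ref{types} gives its type. For odd $d$ we have $P\not\cong\Omega P$, because $K_0(\T)=\bbz$. Hence $G\cong\bbz$ by the proof of part 1.
\end{proof}

\begin{rmk}
\begin{enumerate}
\item If $d=1$ and $\hat R$ is reduced, Proposition \ref{K} gives $K_{-1}(R)\cong\bbz^m$ with $m=\#\Spec(\hat R)-\#\Spec(R)$. This accounts for the class groups in \cite[Prop. 5.4]{B}. If $d=2$ and $\hat R$ is normal, it gives the quotient of the divisor class group of $\hat R$ by that of $R$, as in \cite{BG}.
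\item Let $R$ be the local ring at the origin of the threefold $uv=f(x,y)$ over $\bbc$, where the reduced polynomial $f$ has $c$ irreducible factors and $b$ branches through the origin. Then $K_{-1}(R)\cong\bbz^{b-c}$ (cf. \cite{KPS}). So Krull-Schmidt holds if and only if $b=c$ or $f$ has type $(A_{2n+1})$. Most of these rings have infinite Cohen-Macaulay type.
\end{enumerate}
\end{rmk}

\section{Sets of Lengths}

The \emph{set of lengths} of a module is the set of all $r$ such that it is a direct sum of $r$ indecomposables. The monoid $\C(R)$ is \emph{half-factorial} if each such set is a singleton. Its \emph{elasticity} is the supremum of the ratios of two lengths of one module. The sets of lengths of $\C(R)$ are those of the block monoid over the set of classes in $G$ that contain an indecomposable \cite[Sec. 3.4]{GH}.

For the curves in \cite{B}, $\C(R)$ can be half-factorial with class group $\bbz$. Even-dimensional hypersurfaces behave instead like rings of algebraic integers. The minimality argument below is borrowed from the theory of degenerations of modules (cf. \cite{Bo}).

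\begin{thm}\label{carlitz}
Let $R$ be a hypersurface of even dimension $d\geq2$ with an isolated singularity. Then every element of $G\cong K_{-1}(R)$ is the class of an indecomposable MCM $S$-module. Hence $\C(R)$ has the same sets of lengths as the block monoid of $K_{-1}(R)$. It is half-factorial if and only if $|K_{-1}(R)|\leq2$. If $K_{-1}(R)$ is infinite, every finite non-empty set of integers greater than $1$ is a set of lengths.
\end{thm}

\begin{proof}
The class $0$ contains $S$. Given $g\neq0$, choose $N\in\T$ of class $g$ for which the length $\ell(\sEnd(N))$ is least. Suppose $N=Y\oplus Z$ with $Y,Z\neq0$.

If there were a non-split triangle $Y\to N'\to Z\to\Sigma Y$, then $\cl(N')=g$ and
$$\ell(\sEnd(N'))\leq\ell(\sHom(N',N))<\ell(\sEnd(N)).$$
Both inequalities come from long exact sequences, and the second is strict because $1_Y$ does not extend to $N'$. Hence $\sHom(Z,\Sigma Y)=0$, and by symmetry $\sHom(Y,\Sigma Z)=0$. Since $\Sigma^2Z\cong Z$ and $d-1$ is odd, AR duality gives $\sHom(Z,Y)=0$. Thus $\Ext^j(Z,Y)=0$ for all $j>0$. Over a hypersurface this forces $Y$ or $Z$ to have finite projective dimension \cite{AvB}, a contradiction. So $N$ is indecomposable.

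The last two statements are the theorems of Carlitz (see \cite[Sec. 3.4]{GH}) and Kainrath \cite{Ka} for block monoids.
\end{proof}

We end this section by showing that large singular loci never allow uniqueness.

\begin{thm}\label{large}
Let $R$ be the local ring at a closed point of a scheme of finite type over an algebraically closed field. Assume that $R$ is Cohen-Macaulay and that its singular locus has dimension at least two. Then Krull-Schmidt fails for MCM $R$-modules. If $R$ is Gorenstein, then $\C(R)$ has infinite elasticity.
\end{thm}

\begin{proof}
Choose a singular prime $\p$ with $\dim R/\p=2$, and choose $s,t\in\m$ forming a system of parameters of $R/\p$. Write $R/\p$ as the local ring at a point $z$ of an irreducible affine surface on which $z$ is the only common zero of $s$ and $t$. Let $u_1,\dots,u_r$ be generators of its coordinate ring that vanish at $z$. The functions $st$, $u_js^2$, $u_jst$, $u_jt^2$ have no common zero other than $z$, and their ratios generate the function field. By Bertini's theorem \cite[6.3]{J}, there are elements
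$$x_i=\alpha_is^2+(1+\beta_i)st+\gamma_it^2\qquad(\alpha_i,\beta_i,\gamma_i\in\m,\ i=1,2,\dots)$$
that cut out distinct irreducible curves in $\Spec(R/\p)$. Let $\p_i$ be their generic points. By Hensel's lemma these quadratic forms factor over $S$ as $x_i=a_ib_i$, with $a_i,b_i\in\n$ and $(a_i,b_i)S=(s,t)S$.

Put $D=S/\p S$, and let $V(c)$ denote the zero set of $c$ in $\Spec D$. The curves $V(a_i)$ and $V(b_i)$ meet one another only at $\n$, and the other points of $V(a_i)\cup V(b_i)$ lie over $\p_i$. For a product $c$ of $a_i$'s and $b_i$'s, which is a non-zero-divisor on $D$, put
$$Y(c)=\Omega^d(D/cD).$$
The module $D$ has infinite projective dimension at each point of its support, so the non-free locus of $Y(c)$ is $V(c)$. A mapping cone shows that $\mu(Y(c))\leq C$, where $C$ is the sum of the Betti numbers of $D$ in degrees $d$ and $d-1$.

Suppose $V(c)\cap V(c')=\{\n\}$. Then one end of $\ses{D/c'D}{D/cc'D}{D/cD}$ vanishes at each point of $U$. The resulting sequence of $d$th syzygies therefore splits on $U$, and
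$$\cl(Y(cc'))=\cl(Y(c))+\cl(Y(c')).$$

Fix $n$, and put $A_i=Y(a_i)$, $B_i=Y(b_i)$, $A=Y(a_1\cdots a_n)$ and $B=Y(b_1\cdots b_n)$. Since $Y(x_i)$ is extended, so is each bracketed module in
\begin{equation}\label{two}
(A\oplus B)\oplus\bigoplus_{i=1}^n(A_i\oplus B_i)\ \cong\ \Big(A\oplus\bigoplus_{i=1}^nB_i\Big)\oplus\Big(B\oplus\bigoplus_{i=1}^nA_i\Big).
\end{equation}
The left side refines to a decomposition over $R$ into indecomposables with at most $2C$ generators each.

On the right, write $A\oplus\bigoplus B_i=\bigoplus_j S\otimes_RN_j$ with each $N_j$ indecomposable. Distribute the indecomposable summands of $A$ and of the $B_i$ among the $S\otimes_R N_j$. At most $C$ of these receive a summand of $A$. The others have non-free locus inside $\bigcup V(b_i)$. This locus is a union of fibers of $\Spec S\to\Spec R$, and the fiber over $\p_i$ meets $V(a_i)$. So the others lie in $\C_0$. Hence some $N_j$ is non-free at $n/C$ or more of the $\p_i$. For each such $i$ it is non-free along $V(b_i)$, and so it receives a summand of $B_i$. Thus $\mu(N_j)\geq n/C$. For $n>2C^2$ the two decompositions differ.

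If $R$ is Gorenstein, replace each $Y(c)$ by the sum of those indecomposable summands of $Y(c)\oplus\Omega Y(c)$ that are not in $\C_0$. The discarded summands come in pairs $E\oplus\Omega E$ of class zero. So the new module has class $\cl(Y(c))+\cl(\Omega Y(c))$, and the bracketed modules in (\ref{two}) are still extended. The new module has the same non-free locus, at most $2C$ indecomposable summands, and no summand in $\C_0$. By the argument above, the right side of (\ref{two}) now refines to a decomposition over $R$ with at most $4C$ summands. The left side has more than $n$. Since $n$ is arbitrary, the elasticity is infinite.
\end{proof}

\section{No Such Theorem for All Cohen-Macaulay Rings}

We now show that the hypothesis of Theorem \ref{main} cannot be omitted. We give a non-Gorenstein surface for which Krull-Schmidt holds although $G\cong\bbz$.

Let $B=\bbc[x,y,z]/(xy-z^2)$ and $I=(x,z)B$, so that $B/I=\bbc[y]$. Put $t=y(1-y)$. Let $B_0$ be the preimage of $\bbc[t]$ in $B$, and let $R$ be the localization of $B_0$ at $I+tB_0$. The normalization $\bar R$ has two maximal ideals, given by $y=1$ and $y=0$. Since $\bar R/R\cong R/IR$ has depth one, $R$ is a two-dimensional Cohen-Macaulay domain.

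We have $S\otimes_R\bar R=S_1\times S_2$, where $S_1$ is regular and $S_2$ has type $(A_1)$. The ring $S$ is the fiber product of $S_1$ and $S_2$ over the discrete valuation ring $V=S/\q$, where $\q=IS$. Thus
$$\hat R\cong\bbc[[t,w,x,z]]/(wx,\ wz,\ xt-z^2),$$
which is not Gorenstein. The ring $S_\q$ is a node. Its indecomposable MCM modules are $S_\q$ and its two branches.

Let $N$ be an MCM $S$-module, of rank $r_i$ on $S_i$, and let $N_i$ be the reflexive hull of $S_i\otimes_SN$ over $S_i$. The cokernel of the injection $N\to N_1\oplus N_2$ is supported on $\Spec V$, has positive depth, and is killed by $\q$ after localizing at $\q$. It is therefore a free $V$-module, and we have an exact sequence
$$0\to N\to N_1\oplus N_2\xrightarrow{\alpha=(\alpha_1,\alpha_2)}V^f\to0.$$
Here $f\leq\min(r_1,r_2)$ is the number of free summands of $N_\q$, and both $\alpha_i$ are surjective at $\q$.

Suppose $r_1>r_2$. The module $N_1$ is free over $S_1$, and $\alpha_1$ induces a map $V^{r_1}\to V^f$ whose kernel is a non-zero direct summand. So $N$ contains an element of a basis of $N_1$, and $S_1\mid N$. Hence $S_1$ is the only indecomposable with $r_1>r_2$.

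Suppose $r_1=r_2$. The indecomposable MCM $S_2$-modules are $S_2$ and $IS_2$. So $N_1\oplus N_2\cong S\otimes_RM$, where $M$ is a direct sum of copies of $\bar R$ and $I\bar R$. The map
$$\End_S(N_1\oplus N_2)\to\Hom_S(N_1\oplus N_2,V^f),\qquad u\mapsto\alpha u,$$
is surjective at $\q$, so its cokernel has finite length. Also $\Hom_R(M,(R/IR)^f)$ is $\n$-adically dense in its target. Therefore $\alpha(1+u)$ is defined over $R$ for some $u\in\n\End_S(N_1\oplus N_2)$. Since $1+u$ is an automorphism, $N$ is extended.

Conversely, extended modules have $r_1=r_2$ because $R$ is a domain. Thus $r_1-r_2$ identifies $G$ with $\bbz$. The indecomposable MCM $R$-modules correspond to the modules $Y\oplus S_1^{\,r_2-r_1}$, where $Y\not\cong S_1$ is indecomposable of rank $(r_1,r_2)$. These modules are a basis of $\C(R)$, and Krull-Schmidt holds.

\end{document}
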